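\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\sF{\mathcal{F}}
\newcommand\ol{\overline}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Sym{Sym}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Determinantal representations, one root at a time]
{Determinantal representations of hyperbolic plane curves: One root at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every hyperbolic plane curve has a definite Hermitian determinantal
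representation. We give a short, self-contained proof of this theorem by linear
algebra. Starting from the companion matrix, we divide out the roots of the
discriminant one after another, and when none is left, a constant change of
basis makes the matrix Hermitian and linear. The argument applies directly to
singular curves and allows any interlacer to be prescribed as a principal minor.
Separately, we shorten an argument of Leykin and Plaumann for the real symmetric
version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\R[t,x,y]$ be a form of degree $d\ge1$. It is \textbf{hyperbolic} with
respect to $e\in\R^3$ if $f(e)\neq0$ and the polynomial $s\mapsto f(se+a)$ has
only real roots for each $a\in\R^3$. Examples come from identities
\begin{equation}\label{eq:rep}
f\;=\;\det(M),\qquad M=tM_0+xM_1+yM_2,
\end{equation}
in which $M_0,M_1,M_2$ are Hermitian of size $d$ and $M(e)$ is positive
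definite. Such an identity is a \textbf{definite Hermitian determinantal
representation}. Rescaling $f$ does not change the curve it defines, so we
normalize $f(e)=1$. The following theorem says that there are no other examples.

\begin{Thm}\label{thm:main}
Let $f\in\R[t,x,y]$ be a form of degree $d$, hyperbolic with respect to $e$,
with $f(e)=1$. Then $f$ has a representation \eqref{eq:rep} by Hermitian
$d\times d$ matrices with $M(e)=I$.
\end{Thm}

Helton and Vinnikov \cite{HV} proved this with real symmetric matrices, using
theta functions, and thereby settled the Lax conjecture \cite{LPR}. The
Hermitian statement has since received several easier proofs. Plaumann and
Vinzant \cite[Corollary~4.10]{PV} build the adjugate of $M$ from an interlacing
curve by means of Max Noether's theorem, and reach singular curves by
approximation. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman
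\cite[\S4]{GKVW} approximate $f$ by polynomials with simple real roots and apply
the matrix spectral factorization theorem to the Hermite matrix. They conjugate
the companion matrix by a factor that is invertible on a half-plane, deduce that
the result has no poles, and pass to a limit. Hanselka \cite{Han} avoids limits
by working on the normalization of the curve. He factors the codifferent ideal
and then applies the diagonalization theorem for unimodular forms over a
polynomial ring.

Our proof is closest to that of \cite{GKVW}. From there and from \cite{Han,NPT}
we take the starting point, namely that the companion matrix is self-adjoint for
the Hermite matrix, and the idea of bounding degrees by the growth of
eigenvalues. Dividing a semidefinite matrix by linear factors while controlling
the degrees on its diagonal is also classical. It is known in spectral
factorization as symmetric extraction \cite{Jak,Cal}. What we add is a rule for
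the extraction: \emph{always use a kernel vector that is also an eigenvector of
the matrix being conjugated}. Such a vector exists at every root of the
determinant, whether real or not, simple or not, and with this choice no pole
ever appears. As a result, we need no approximation or limit, no half-plane
condition, no theory of curves or Dedekind domains, and no quoted factorization
theorem. One induction remains.

That induction is carried out in Section~\ref{sec:sym}, and
Theorem~\ref{thm:main} is deduced from it at the start of
Section~\ref{sec:curves}. The proof is complete at that point, and the last two
sections are supplements. In Section~\ref{sec:interlace} we prescribe a
principal minor of $M$. In Section~\ref{sec:real} we obtain real symmetric
matrices by a different, non-constructive method.

\section{Symmetrizers of polynomial matrices}\label{sec:sym}

This section gives a criterion for a matrix over $\C[x]$ to be similar to a
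Hermitian one. For a matrix $P$ over $\C(x)$, let $P^*$ be obtained by
transposing $P$ and conjugating all coefficients. We call $P$ Hermitian if
$P=P^*$.

\begin{Def}
A \textbf{symmetrizer} of $C\in\C[x]^{d\times d}$ is a Hermitian matrix
$H=(h_{jk})\in\C[x]^{d\times d}$ such that $\det(H)\not\equiv0$, the matrix
$H(x)$ is positive semidefinite for all $x\in\R$, and $HC=C^*H$. It is
\textbf{reduced} if
\begin{equation}\label{eq:reduced}
\deg h_{11}+\dots+\deg h_{dd}\;\le\;\deg\det(H).
\end{equation}
\end{Def}

A symmetrizer is positive definite at all but finitely many real points, so its
diagonal entries are nonzero. Since $|h_{jk}|^2\le h_{jj}h_{kk}$ on $\R$, we
also have
\begin{equation}\label{eq:CS}
2\deg h_{jk}\;\le\;\deg h_{jj}+\deg h_{kk}.
\end{equation}

\begin{Prop}\label{prop:descent}
If $H$ is a reduced symmetrizer of $C=(c_{jk})$, then there exists
$Q\in\C[x]^{d\times d}$ such that $H=Q^*Q$ and $L=QCQ^{-1}$ is a Hermitian
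matrix with polynomial entries.
\end{Prop}

\begin{proof}
We use induction on $\deg\det(H)$. If this degree is zero, then $H$ is constant
by \eqref{eq:reduced} and \eqref{eq:CS}, and it is positive definite. Take
$Q=H^{1/2}$. Then $L=Q^{-1}(HC)Q^{-1}$ is Hermitian because $HC$ is.

Otherwise, let $a\in\C$ be a root of $\det(H)$. We will make substitutions
\begin{equation}\label{eq:subst}
(C,H)\;\longmapsto\;\bigl(PCP^{-1},\;(P^*)^{-1}HP^{-1}\bigr),
\qquad P\in\C[x]^{d\times d},\quad \det(P)\not\equiv0.
\end{equation}
They preserve the identities $H=H^*$ and $HC=C^*H$. Moreover, if $Q$ works for
the new pair, then $QP$ works for the old one.

\smallskip\noindent\emph{Choosing an eigenvector.}
The identity $H(a)C(a)=C^*(a)H(a)$ shows that $C(a)$ maps the nonzero space
$\ker H(a)$ into itself. So this space contains an eigenvector $v$ of $C(a)$.
Among the indices $j$ with $v_j\neq0$, pick one for which $\deg h_{jj}$ is
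largest, and renumber so that it is $j=1$. Apply \eqref{eq:subst} with $P^{-1}$
the constant matrix whose columns are $v$ and the unit vectors $e_2,\dots,e_d$.
The degree of $\det(H)$ stays the same. On the diagonal only $h_{11}$ changes.
It becomes $v^*Hv$, which has degree at most $\deg h_{11}$ by \eqref{eq:CS}.
Thus we still have a reduced symmetrizer, and we may assume that $v=e_1$.

\smallskip\noindent\emph{Dividing out the root.}
Now $x-a$ divides $c_{j1}$ for $j>1$, because $e_1$ is an eigenvector of $C(a)$.
Since $H(a)e_1=0$, the first column of $H$ is divisible by $x-a$, and hence the
first row by $x-\ol a$. The entry $h_{11}$ is divisible by $(x-a)(x-\ol a)$.
This is clear if $a\notin\R$, and for $a\in\R$ it holds because $h_{11}\ge0$
on~$\R$. Therefore \eqref{eq:subst} with
\[
P=\diag(x-a,1,\dots,1)
\]
produces two \emph{polynomial} matrices. The new $H$ is positive semidefinite
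for real $x\neq a$, and so on all of $\R$ by continuity. Both sides of
\eqref{eq:reduced} have dropped by two. Hence the new $H$ is a reduced
symmetrizer of the new $C$, and the induction hypothesis applies.
\end{proof}

\section{The construction for hyperbolic curves}\label{sec:curves}

From now on we use coordinates in which $e=(1,0,0)$. The hypothesis of
Theorem~\ref{thm:main} then says that $f$ is monic in $t$ and that its roots
$\lambda_1,\dots,\lambda_d$ in $t$ are real whenever $x$ and $y$ are real. Being
symmetric in the roots, the power sums and the discriminant
\[
s_k=\sum_j\lambda_j^k,\qquad \Delta=\prod_{j<k}(\lambda_j-\lambda_k)^2
\]
are forms in $\R[x,y]$, of degrees $k$ and $d(d-1)$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Factors of $f$ are hyperbolic, and representations of the factors can be
assembled into a block diagonal matrix. So we may assume that $f$ is irreducible
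over $\R$, which implies $\Delta\not\equiv0$. After a real linear change of $x$
and $y$, we have $\Delta(1,0)\ne0$. Then $\Delta(x,1)$ has degree exactly
$d(d-1)$.

Set $y=1$. Let $H=(s_{j+k-2})_{j,k=1}^d$ be the \textbf{Hermite matrix} of $f$
and let $C\in\R[x]^{d\times d}$ be its \textbf{companion matrix}. Thus
$\det(tI-C)=f$ and
\[
(1,t,\dots,t^{d-1})\,C\;\equiv\;t\,(1,t,\dots,t^{d-1})\pmod f.
\]
For $x\in\R$, the matrices $V=(\lambda_j^{k-1})_{j,k}$ and
$\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ are real and satisfy $VC=\Lambda V$.
Hence $H=V^TV$ is positive semidefinite and $HC=V^T\Lambda V$ is real symmetric.
Furthermore $\det(H)=\det(V)^2=\Delta(x,1)$, and
\[
\sum_{j=1}^d\deg h_{jj}\;\le\;\sum_{j=1}^d(2j-2)\;=\;d(d-1)\;=\;\deg\det(H).
\]
So $H$ is a reduced symmetrizer of $C$. Proposition~\ref{prop:descent} gives a
Hermitian matrix $L=(\ell_{jk})$ over $\C[x]$ with $\det(tI-L)=f(t,x,1)$. For
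real $x$,
\begin{equation}\label{eq:linear}
\sum_{j,k}|\ell_{jk}(x)|^2\;=\;\tr\bigl(L(x)^2\bigr)\;=\;s_2(x,1),
\end{equation}
and the right side has degree at most two. It follows that $L=xA+B$ with
constant Hermitian matrices $A$ and $B$. Homogenizing gives $f=\det(tI-xA-yB)$.
\end{proof}

The proof is an algorithm with $\binom d2$ division steps. Here is a run on a
singular curve.

\begin{Example}
The cubic $f=t^3-(x^2+y^2)(3t+2y)$ has a node at $[-1:0:1]$. It is hyperbolic
because $\Delta=108x^2(x^2+y^2)^2$ is nonnegative. Writing $p=x^2+1$ and
dividing the Hermite matrix by $3$, we start from
\[
C=\begin{pmatrix}0&0&2p\\1&0&3p\\0&1&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0&2p\\0&2p&2p\\2p&2p&6p^2\end{pmatrix}.
\]
We keep the numbering of the indices throughout. The roots $a=i$ and $a=-i$ can
be removed in turn with $v=e_3$, which leaves
\[
C=\begin{pmatrix}0&0&2\\1&0&3\\0&p&0\end{pmatrix},\qquad
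H=\begin{pmatrix}1&0&2\\0&2p&2\\2&2&6\end{pmatrix},\qquad \det(H)=4x^2.
\]
The remaining root $a=0$ comes from the node. The kernel of $H(0)$ is spanned by
$v=(2,1,-1)^T$, and $C(0)v=-v$. The diagonal entry of largest degree is
$h_{22}$, so $v$ takes the place of $e_2$. After division by $x$ we have
\[
C=\begin{pmatrix}-2&0&-4\\x&-1&3x\\1&x&3\end{pmatrix},\qquad
H=\begin{pmatrix}1&0&2\\0&2&0\\2&0&6\end{pmatrix}.
\]
Writing $C$ in the $H$-orthonormal basis $e_1$, $e_2/\sqrt2$,
$(e_3-2e_1)/\sqrt2$, we arrive at
\[
f\;=\;\det\begin{pmatrix}
t&-\sqrt2\,x&-\sqrt2\,y\\ -\sqrt2\,x&t+y&-x\\ -\sqrt2\,y&-x&t-y
\end{pmatrix}.
\]
\end{Example}

\section{Interlacers as minors}\label{sec:interlace}

Let $g\in\R[t,x,y]$ be a form of degree $d-1$, monic in $t$. It
\textbf{interlaces} $f$ if, for all real $x$ and $y$, its roots $\mu_j$ in $t$
are real and the roots can be ordered as
$\lambda_1\le\mu_1\le\lambda_2\le\dots\le\mu_{d-1}\le\lambda_d$. For smooth
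curves, the construction in \cite[Theorem~4.6]{PV} realizes a given interlacer
as a principal minor, and interlacers are also used in \cite[\S4]{GKVW}. We can
do the same for all curves by putting weights into the Hermite matrix.

\begin{Thm}
If $g$ interlaces $f$, then the matrix $M$ in Theorem~\ref{thm:main} can be
chosen so that deleting its first row and column leaves a matrix with
determinant $g$.
\end{Thm}

\begin{proof}
Fix real $x$ and $y$. Cancelling pairs of equal neighbors from the chain of
roots makes all inequalities strict. So $g/f$ has simple poles with positive
residues, and
\begin{equation}\label{eq:pf}
\frac gf\;=\;\sum_j\frac{w_j}{t-\lambda_j}\qquad\text{with all }w_j\ge0.
\end{equation}
This is the only property of $g$ we use, and it survives the removal of a common
factor from $f$ and $g$. By Theorem~\ref{thm:main}, such a factor can be put
back as a lower diagonal block. We may thus assume that $f$ and $g$ are coprime.

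Expand $g/f=\sum_{k\ge0}m_kt^{-k-1}$. Here $m_k\in\R[x,y]$ is a form of degree
$k$ and $m_0=1$. Put $H=(m_{j+k-2})_{j,k=1}^d$. At real points we have
$m_k=\sum_jw_j\lambda_j^k$, so that
\[
H=V^TWV\quad\text{and}\quad HC=V^TW\Lambda V,\qquad
\text{where } W=\diag(w_1,\dots,w_d).
\]
At a real point where the resultant of $f$ and $g$ in $t$ is nonzero,
\eqref{eq:pf} forces the $\lambda_j$ to be distinct and the $w_j$ to be
positive. Hence $\det(H)$ is a nonzero form of degree $d(d-1)$. Choose
coordinates in which it does not vanish at $(1,0)$ and set $y=1$. As in
Section~\ref{sec:curves}, $H$ is a reduced symmetrizer of $C$, and
Proposition~\ref{prop:descent} together with \eqref{eq:linear} gives $H=Q^*Q$
and $L=QCQ^{-1}=xA+B$.

The polynomial vector $u=Qe_1$ satisfies $u^*u=m_0=1$. It is therefore bounded
on $\R$, hence constant. Multiplying $Q$ on the left by a constant unitary
matrix, we may assume $u=e_1$. Then $(L^k)_{11}=(HC^k)_{11}=m_k$ for all $k$,
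which means that the top left entry of $(tI-L)^{-1}$ is $g/f$. The claim follows
from Cramer's rule.
\end{proof}

\section{Real symmetric matrices and spectrahedra}\label{sec:real}

Theorem~\ref{thm:main} already shows that the closed hyperbolicity cone of a
ternary form is a spectrahedron, since a Hermitian form on $\C^d$ is a real
quadratic form on $\R^{2d}$; see \cite[\S5]{PV}. To get real matrices of size
$d$, one needs the full result of \cite{HV}.

\begin{Thm}[Helton--Vinnikov]\label{thm:HV}
The matrices in Theorem~\ref{thm:main} can be chosen real symmetric.
\end{Thm}

Leykin and Plaumann \cite[\S1]{LP} sketch a proof by continuity, whose key step
rests on counting theta characteristics. We follow their outline and replace
that step by Lemma~\ref{lem:submersion}. The idea behind the lemma, that
isospectral deformations are commutators, is familiar from integrable systems
(see for instance \cite{Bea}).

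Let $\sF$ be the affine space of real forms of degree $d$ that are monic in $t$.
It has dimension $N=d(d+3)/2$. Let $\Omega\subset\sF$ consist of the forms with
$d$ distinct real roots in $t$ for every $(x,y)\in\R^2\setminus\{0\}$. We use
the theorem of Nuij \cite{Nuij} that \emph{$\Omega$ is open and connected, and
every form in $\sF$ that is hyperbolic with respect to $e$ lies in its closure}.
Consider the map
\[
\Phi\colon\Sym_d(\R)^2\to\sF,\qquad (A,B)\mapsto\det(tI-xA-yB).
\]
Call $(A,B)$ \textbf{regular} if all eigenspaces of $xA+yB$ are one-dimensional
for every $(x,y)\in\C^2\setminus\{0\}$. This holds if the complex curve defined
by $\Phi(A,B)$ is smooth, because the gradient of the determinant vanishes at
matrices of corank at least two.

\begin{Lemma}\label{lem:submersion}
The differential of $\Phi$ is surjective at every regular pair.
\end{Lemma}

\begin{proof}
Let $(A',B')$ lie in the kernel of the differential at a regular pair $(A,B)$.
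Write $L=xA+yB$ and $L'=xA'+yB'$. The traces of the powers of $L$ are
polynomials in the coefficients of its characteristic polynomial.
Differentiating them gives $\tr(L^kL')=0$ for all $k\ge0$.

Fix $(x,y)\in\C^2\setminus\{0\}$. By regularity, $I,L,\dots,L^{d-1}$ form a
basis of the matrices commuting with $L$, so all such matrices are symmetric.
Hence $S\mapsto LS-SL$ is injective on complex skew-symmetric matrices. It maps
them into the space of symmetric $X$ with $\tr(L^kX)=0$ for $0\le k<d$. As the
trace pairing on symmetric matrices is nondegenerate, this space has dimension
$\binom{d+1}2-d=\binom d2$, and the map is onto. So there is a unique
skew-symmetric $S(x,y)$ with $L'=LS-SL$.

By Cramer's rule $S$ is holomorphic on $\C^2\setminus\{0\}$, and by uniqueness
it is invariant under scaling of $(x,y)$. Liouville's theorem shows that it is
constant. Thus $(A',B')=(AS-SA,\,BS-SB)$, and we may replace $S$ by its real
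part. The kernel therefore has dimension at most $\binom d2$, and the rank is at
least $d(d+1)-\binom d2=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HV}]
Let $U\subset\Omega$ be the open set of forms that define smooth complex curves.
We first check that $U$ is connected and dense in $\Omega$. A singular point of
$f\in\Omega$ is a multiple root in $t$, so it can be written as $p=(\tau,\xi,1)$
with $\xi\notin\R$. The point $\ol p$ is then singular too. This is impossible
for $d\le2$, since the real point $p+\ol p$ would be singular. For $d\ge3$,
being singular at $p$ and $\ol p$ imposes six independent linear conditions on
complex forms: in coordinates $z_0,z_1,z_2$ with $p=(1,0,0)$ and
$\ol p=(0,1,0)$, the six monomials $z_0^{d-1}z_j$ and $z_1^{d-1}z_j$ must be
absent. The solution space is stable under conjugation, so its real forms have
codimension six, and it meets $\sF$ in dimension at most $N-6$. Since $p$
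depends on four real parameters, the semialgebraic set $\Omega\setminus U$ has
dimension at most $N-2$. Such a set is nowhere dense and cannot
disconnect~$\Omega$.

The image of $\Phi$ is closed. Indeed, $\tr(A^2)+\tr(B^2)=s_2(1,0)+s_2(0,1)$ is
a continuous function of $\Phi(A,B)$, so $\Phi$ is proper. By
Lemma~\ref{lem:submersion} and the implicit function theorem, the image meets
$U$ in an open set.

To see that this set is not empty, take $A=\diag(1,\dots,d)$ and let $B$ have
ones next to the diagonal and zeros elsewhere. This pair is regular: for
$y\neq0$ the matrix $tI-xA-yB$ has the nonzero minor $(-y)^{d-1}$ of size $d-1$,
and for $y=0$ the eigenvalues are distinct. As real symmetric matrices are
diagonalizable, $\Phi(A,B)$ lies in $\Omega$. By the lemma, the image contains a
neighborhood of this form, and hence a point of $U$.

Since $U$ is connected, the image contains $U$. It then also contains the
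closure of $U$, which by Nuij's theorem includes every form in $\sF$ that is
hyperbolic with respect to~$e$.
\end{proof}

\end{document}
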